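\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\renewcommand{\le}{\leqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tz}{\tau_\zeta}
\newcommand{\pz}{\psi_\zeta}
\newcommand{\iz}{\int_\zeta}
\newcommand{\jz}{\Gamma_{\!\zeta}}
\newcommand{\uz}{U_{\!\zeta}}
\newcommand{\h}{{\mathrm h}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\fsl}{\mathfrak{sl}_2}

\title[The WRT and the Hennings invariants]{A short proof of the relation between the WRT invariant and the Hennings invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Chen, Kuppum and Srinivasan comparing the Hennings invariant of quantum $\fsl$ with the Witten-Reshetikhin-Turaev $SO(3)$ invariant.
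\end{abstract}

\maketitle

\section{Introduction}
Quantum $\fsl$ at a root of unity $\zeta$ of odd order gives two invariants of a closed connected oriented 3-manifold $M$. Both are obtained by evaluating a linear functional on every component of a surgery link. A weighted sum of quantum traces leads to the Witten-Reshetikhin-Turaev (WRT) $SO(3)$ invariant $\tz(M)$ of \cite{km}, and the integral leads to the Hennings invariant $\pz(M)$ of \cite{hennings}. In this note we show that the two evaluations differ by the determinant of the linking matrix because both functionals occur in a single limit.

Put $\h(M)=|H_1(M;\bbz)|$ when this group is finite, and $\h(M)=0$ when it is infinite. We give a new proof of the following theorem of Chen, Kuppum and Srinivasan \cite{cks}.

\begin{thm}\label{thm1}
For every root of unity $\zeta\in\bbc$ of odd order greater than $1$ and every $M$,
$$
\pz(M)=\h(M)\,\tz(M).
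$$
\end{thm}

The formula was suggested by work of Ohtsuki \cite{o3} and conjectured by Kerler. The proof in \cite{cks} distinguishes three cases. It relies on Kerler's description of the center of the small quantum group \cite{kerler1}, on Habiro's theorems on bottom tangles and on the center of a completed integral form \cite{habiro4, habiro5}, on Ohtsuki's vanishing theorem for $\h(M)=0$ \cite{o3}, on his diagonalization of linking matrices \cite{o1}, and on the nonvanishing of $\tz$ for certain lens spaces. The same strategy is followed for even roots of unity in \cite{cyz}, and for integral homology spheres in higher rank in \cite{cdgs}.

We use none of these results, and we treat all surgery links at once. Color some components with $\ell$-dimensional modules whose weights have been moved off the integers by a small number $t$, where $\ell$ is the order of $\zeta$. The link invariant is then zero. Dividing by the appropriate power of $t$ and letting $t\to0$, we get a linear relation between mixed Hennings and WRT evaluations. The principal minors of the linking matrix satisfy the same relation, and the theorem follows by induction.

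\begin{rmk}
Several ingredients come from earlier work. The modules with complex weights, and the vanishing in Lemma \ref{zero}, go back to Akutsu, Deguchi and Ohtsuki \cite{ado}. The weighted sum of these modules in Lemma \ref{lim} is, up to normalization, the Kirby color of Costantino, Geer and Patureau-Mirand \cite{cgp1}; for its connection with the integral see \cite{dgp, ha}. Lemma \ref{gauss} is the familiar sliding of diagonal parts, which is also used in \cite{cks}. Closest to our argument is \cite{cgp2}. There the colored Jones polynomials of a knot are recovered as residues at integral weights, and an analogue of Theorem \ref{thm1} for the invariant of \cite{cgp1} is proved when $\h(M)=0$ and when $M$ is a connected sum of surgeries on knots. The steps that we have not found in the literature are the relation in Proposition \ref{prop} for arbitrary links and its solution by principal minors.
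\end{rmk}

\section{The WRT and the Hennings invariants}
This section contains only definitions and standard facts. We present links as closed braids, and we write both invariants in terms of ordinary traces.

\subsection{\boldmath Quantum $\fsl$ at roots of unity}
Let $\ell>1$ be the (odd) order of $\zeta$. Fix $\eta\in\bbc$ with $e^\eta=\zeta$, and for $z\in\bbc$ put
$$
\zeta^z=e^{\eta z},\qquad \{z\}=\zeta^z-\zeta^{-z},\qquad [z]=\{z\}/\{1\}.
$$
Let $U$ be the complex Hopf algebra with generators $K^{\pm1},E,F$, relations
$$
KE=\zeta^2EK,\quad KF=\zeta^{-2}FK,\quad EF-FE=\frac{K-K^{-1}}{\{1\}},\quad E^\ell=F^\ell=0,
$$
and coproduct
$$
\Delta K=K\otimes K,\quad \Delta E=E\otimes1+K\otimes E,\quad \Delta F=F\otimes K^{-1}+1\otimes F.
$$
It is spanned by the monomials $F^aK^bE^c$ with $0\le a,c<\ell$ and $b\in\bbz$. The small quantum group is $\uz=U/(K^\ell-1)$. We regard functionals on $\uz$ also as functionals on $U$.

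A \emph{weight module} is a finite dimensional $U$-module with a diagonalizable operator $H$ such that $K=\zeta^H$, $[H,E]=2E$ and $[H,F]=-2F$. The eigenvalues of $H$ are its \emph{weights}. For $\alpha\in\bbc$ let $W_\alpha$ be the weight module with basis $w_0,\dots,w_{\ell-1}$ and
$$
Hw_j=(\alpha-1-2j)w_j,\qquad Fw_j=w_{j+1},\qquad Ew_j=[j][\alpha-j]\,w_{j-1},
$$
where $w_{-1}=w_\ell=0$. For an integer $0<k<\ell$, the quotient of $W_k$ by the span of $w_k,\dots,w_{\ell-1}$ is the $k$-dimensional simple $\uz$-module $V_{k-1}$. The central element
$$
C=\{1\}^2FE+\zeta K+\zeta^{-1}K^{-1}
$$
acts on $W_\alpha$ by $\zeta^\alpha+\zeta^{-\alpha}$.

The $R$-matrix is $R=\Theta D$, where
$$
\Theta=\sum_{n=0}^{\ell-1}\frac{(-\{1\})^n}{\zeta^{n(n-1)/2}\,[n]!}\,E^n\otimes F^n
$$
and the diagonal part $D$ is given by
\begin{equation}\label{D}
D(v\otimes v')=\zeta^{-\nu\nu'/2}\,v\otimes v'.
\end{equation}
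We use (\ref{D}) in two settings. In the first, $v$ and $v'$ are vectors of weights $\nu$ and $\nu'$ in weight modules. In the second, they are $K$-eigenvectors in $\uz$-modules, with eigenvalues written as $\zeta^\nu$ and $\zeta^{\nu'}$ for \emph{even} integers $\nu,\nu'$. Then $D$ is the element $\frac1\ell\sum_{i,j=0}^{\ell-1}\zeta^{2ij}K^i\otimes K^j$, and $R$ makes $\uz$ a ribbon Hopf algebra with associated grouplike element $K^{-1}$.

In both settings
\begin{equation}\label{R}
R\,\Delta(x)=\Delta^{\op}(x)\,R,\qquad x\in U.
\end{equation}
Indeed, the usual verification does not involve the relation $K^\ell=1$. The case $x=K$ is clear. For $x=E$ and $x=F$, (\ref{D}) reduces (\ref{R}) to
$$
\Theta\,(E\otimes K^{-1}+1\otimes E)=\Delta^{\op}(E)\,\Theta,\qquad
\Theta\,(F\otimes1+K\otimes F)=\Delta^{\op}(F)\,\Theta,
$$
and these follow term by term from
\begin{align*}
\{1\}(EF^n-F^nE)&=[n]\,F^{n-1}(\zeta^{1-n}K-\zeta^{n-1}K^{-1}),\\
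\{1\}(E^nF-FE^n)&=[n]\,E^{n-1}(\zeta^{n-1}K-\zeta^{1-n}K^{-1}).
\end{align*}

\subsection{The universal invariant of closed braids}\label{univ}
Let $L=L_1\cup\dots\cup L_m$ be an oriented framed link in $S^3$. Its linking matrix $A=(a_{ij})$ has the framings on the diagonal. Write $L$ as the closure of a braid $\beta$ with the blackboard framing; stabilizations allow us to realize any framing.

Label each crossing of sign $\epsilon$ by $R^\epsilon$, with the first tensor factor on the overpass, and label each closing arc by $K^{-1}$. Starting from a base point on $L_i$, follow the orientation and multiply the labels from right to left. Placing the product in the $i$-th tensor factor, we obtain
$$
\jz(\beta)\in\uz^{\otimes m}.
$$
A \emph{trace} on $\uz$ is a linear functional $\chi$ with $\chi(xx')=\chi(x'x)$. It is a basic property of ribbon Hopf algebras that for traces $\chi_1,\dots,\chi_m$ the number
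$$
\la L;\chi_1,\dots,\chi_m\ra=(\chi_1\otimes\dots\otimes\chi_m)(\jz(\beta))
$$
depends only on the oriented framed link $L$ and not on its diagram; see \cite{o3} or \cite[Section 7]{habiro1}. We write $\la L;\chi\ra$ when all the $\chi_i$ are equal to $\chi$.

\subsection{The WRT invariant}
Suppose that surgery on $L$ yields $M$. Then $A$ presents $H_1(M;\bbz)$, so $\h(M)=|\det A|$. Let $\sigma_+$ and $\sigma_-$ count the positive and the negative eigenvalues of $A$, and let $O_\pm$ be the unknot with framing $\pm1$. The trace
$$
\theta=\sum_{0<k<\ell,\ k\text{ odd}}[k]\,\tr_{V_{k-1}}
$$
satisfies $\la O_\pm;\theta\ra\ne0$, and the WRT invariant \cite{km} is
$$
\tz(M)=\frac{\la L;\theta\ra}{\la O_+;\theta\ra^{\sigma_+}\la O_-;\theta\ra^{\sigma_-}}.
$$

\subsection{The Hennings invariant}
The left integral is given by
$$
\iz F^aK^bE^c=\delta_{a,\ell-1}\,\delta_{b,1}\,\delta_{c,\ell-1},\qquad 0\le a,b,c<\ell.
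$$
The functional $\lambda(x)=\iz Kx$ is a trace, and the Hennings invariant \cite{hennings, o3} is
$$
\pz(M)=\frac{\la L;\lambda\ra}{\la O_+;\lambda\ra^{\sigma_+}\la O_-;\lambda\ra^{\sigma_-}}.
$$
It will be convenient to rescale $\lambda$ to
$$
\mu=\ell^2\zeta^{-2}\{1\}^{1-2\ell}\,\lambda.
$$

\begin{rmk}
In \cite{cks} links are closures of bottom tangles, and the label $K^{-1}$ of each closing arc is absorbed into the functionals, which become $\theta(K^{-1}x)$ and $\lambda(K^{-1}x)=\iz x$. The $R$-matrix is displayed there with its tensor factors interchanged; we have ordered them so that (\ref{R}) holds. Exchanging the roles of positive and negative crossings reverses the orientation of $M$ in both invariants, so Theorem \ref{thm1} is not affected by that convention.
\end{rmk}

\section{Proof of Theorem \ref{thm1}}
The theorem is a consequence of one linear relation, which we prove in Section \ref{s4}.

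\begin{prop}\label{prop}
Let $S$ be a nonempty subset of $\{1,\dots,m\}$, and put $y_i=\sum_{j\in S}a_{ij}$. Let $\chi_i=\mu-y_i\theta$ for $i\in S$, and $\chi_i=\theta$ for $i\notin S$. Then
$$
\la L;\chi_1,\dots,\chi_m\ra=0.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $T\subset\{1,\dots,m\}$ let $J_T$ be the evaluation of $L$ with $\mu$ on the components in $T$ and $\theta$ on all the others. Let $A_T=(a_{ij})_{i,j\in T}$, with $\det A_\emptyset=1$. For nonempty $S$, expanding Proposition \ref{prop} by multilinearity gives
$$
\sum_{T\subset S}J_T\prod_{i\in S\setminus T}(-y_i)=0.
$$
Every row of the matrix $A_S-\mathrm{diag}(y_i)_{i\in S}$ sums to zero, so its determinant vanishes. Expanding the determinant by multilinearity in the rows gives
$$
\sum_{T\subset S}\det A_T\prod_{i\in S\setminus T}(-y_i)=0.
$$
In both sums the term $T=S$ has coefficient $1$. Hence $J_S=\det A_S\cdot J_\emptyset$ for all $S$, by induction on $|S|$. In particular
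\begin{equation}\label{det}
\la L;\mu\ra=\det A\cdot\la L;\theta\ra .
\end{equation}

If $\det A=0$, then (\ref{det}) gives $\pz(M)=0=\h(M)\,\tz(M)$. Otherwise $\sigma_++\sigma_-=m$, so we may replace $\lambda$ by $\mu$ in the definition of $\pz(M)$. Applying (\ref{det}) to $L$ and to $O_\pm$, we find
$$
\pz(M)=(-1)^{\sigma_-}\det A\cdot\tz(M)=|\det A|\,\tz(M)=\h(M)\,\tz(M). \qedhere
$$
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{s4}
We first deform the weights so that the link invariant vanishes, and then compute what remains of this vanishing in the limit.

\subsection{The universal invariant on weight modules}
Color each $L_i$ by a weight module $Y_i$. The rule of Section \ref{univ}, with the labels read as operators, defines an operator $\Gamma(\beta)$ on $Y_1\otimes\dots\otimes Y_m$.

\begin{lemma}\label{zero}
If the first strand of $\beta$ is colored by some $W_\alpha$, then $\tr\,\Gamma(\beta)=0$.
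\end{lemma}

\begin{proof}
Let $N=W_\alpha\otimes N'$ be the tensor product of the colors of all the strands. The braid acts on $N$ by a product $B$ of operators $PR$ and $R^{-1}P$, where $P$ is the flip. By (\ref{R}), $B$ commutes with $U$. Moreover $\tr\,\Gamma(\beta)=\tr_N(K^{-1}B)$, since the two sides are the same sum of products of matrix entries.

For $v\in N'$ and $0\le j<\ell$, the coproduct gives
$$
F^j(w_0\otimes v)\in w_j\otimes K^{-j}v+\sum_{i<j}w_i\otimes N'.
$$
Hence $N$ is a free module over $\bbc[F]/(F^\ell)$, and $F^j$ induces an isomorphism $N/FN\to F^jN/F^{j+1}N$. Since $(K^{-1}B)F^j=\zeta^{2j}F^j(K^{-1}B)$, we get
$$
\tr_N(K^{-1}B)=\Big(\sum_{j=0}^{\ell-1}\zeta^{2j}\Big)\,\tr_{N/FN}(K^{-1}B)=0. \qedhere
$$
\end{proof}

The linking matrix enters through the quadratic form $Q(\nu)=\frac12\sum_{i,j}a_{ij}\nu_i\nu_j$. For $\nu\in(2\bbz)^m$ the number $\zeta^{-Q(\nu)}$ depends only on the $\nu_i$ modulo $2\ell$, that is, only on the $\zeta^{\nu_i}$. So we can choose a polynomial $g$ such that
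\begin{equation}\label{g}
\zeta^{-Q(\nu)}=g(\zeta^{\nu_1},\dots,\zeta^{\nu_m}),\qquad \nu\in(2\bbz)^m.
\end{equation}
We write $H_i$ and $K_i$ for $H$ and $K$ in the $i$-th tensor factor.

\begin{lemma}\label{gauss}
There is an element $X\in U^{\otimes m}$ such that
$$
\Gamma(\beta)=X\,\zeta^{-Q(H_1,\dots,H_m)}
$$
for every coloring by weight modules, and such that $X\,g(K_1,\dots,K_m)$ projects to $\jz(\beta)$.
\end{lemma}

\begin{proof}
Both $\Theta$ and $\Theta^{-1}$ are polynomials in $E\otimes F$. Choose one monomial at each crossing, and apply the corresponding term of $\Gamma(\beta)$ to $v_1\otimes\dots\otimes v_m$, where $v_i$ has weight $\nu_i$. As $v_i$ travels along $L_i$, its weight changes by even integers that depend only on the chosen monomials. So the diagonal part at a crossing of sign $\epsilon$ between $L_i$ and $L_j$ contributes a scalar
$$
\zeta^{-\epsilon(\nu_i+2p)(\nu_j+2q)/2}=\zeta^{-\epsilon\nu_i\nu_j/2}\cdot\zeta^{-\epsilon(q\nu_i+p\nu_j+2pq)},
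$$
with integers $p,q$ independent of the modules and of $\nu$. The signs $\epsilon$ add up to $2a_{ij}$ for $i\ne j$ and to $a_{ii}$ for $i=j$, so the first factors multiply to $\zeta^{-Q(\nu)}$. The second factor is the eigenvalue of $\zeta^{-2\epsilon pq}K_i^{-\epsilon q}K_j^{-\epsilon p}$ on $v_1\otimes\dots\otimes v_m$, and the remaining labels lie in $U$. Summing over the choices of monomials, we obtain $X\in U^{\otimes m}$ with the first property.

The same computation applies to $\jz(\beta)$ in the second setting of (\ref{D}), with $Kv_i=\zeta^{\nu_i}v_i$ and $\nu_i$ even. Taking the regular representation of $\uz$ in every factor and using (\ref{g}), we get the second property.
\end{proof}

\subsection{The integral and the trace in one limit}
Let $I$ be the set of odd integers $k$ with $-\ell<k\le\ell$. It is a complete system of residues modulo $\ell$. For $y\in\bbc$ and small $t\ne0$ define
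$$
\Phi_{t,y}(x)=\frac1{\{\ell t\}}\sum_{k\in I}[k+t]\;\tr_{W_{k+t}}\big(x\,\zeta^{-tyH}\big),\qquad x\in U.
$$

\begin{lemma}\label{lim}
For all $x\in U$ and $y\in\bbc$,
$$
\lim_{t\to0}\Phi_{t,y}(x)=\mu(x)-y\,\theta(x).
$$
\end{lemma}

\begin{proof}
A monomial $F^aK^bE^c$ with $a\ne c$ shifts weights, and $\Phi_{t,y}$, $\mu$ and $\theta$ all vanish on it. By induction on $a$,
\begin{equation}\label{FE}
\{1\}^{2a}F^aE^a=\prod_{j=0}^{a-1}\big(C-\zeta^{2j+1}K-\zeta^{-2j-1}K^{-1}\big).
\end{equation}
So it suffices to take $x=K^bC^a$ with $0\le a<\ell$ and $b\in\bbz$.

First let $y=0$. The trace of $K^b$ on $W_{k+t}$ is $\ell\zeta^{bt}$ if $\ell\mid b$, and is $0$ otherwise. The Laurent polynomial $f(z)=(z-z^{-1})(z+z^{-1})^a$ has no constant term, because $f(z^{-1})=-f(z)$. Summing it over $z=\zeta^{k+t}$, $k\in I$, kills all exponents not divisible by $\ell$. The sum is therefore $\ell\{\ell t\}$ if $a=\ell-1$, and $0$ if $a<\ell-1$. Hence
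$$
\Phi_{t,0}(x)=\begin{cases}\ell^2\zeta^{bt}/\{1\}&\text{if $a=\ell-1$ and $\ell\mid b$,}\\ 0&\text{otherwise.}\end{cases}
$$
By (\ref{FE}), $C^a$ is $\{1\}^{2a}F^aE^a$ plus terms of lower degree in $E$ and $F$. Thus $\lambda(x)=\zeta^2\{1\}^{2\ell-2}$ in the first case and $\lambda(x)=0$ in the second. This shows that $\Phi_{t,0}(x)\to\mu(x)$.

Now let $y$ be arbitrary. In the basis $w_j$, the operator $(\zeta^{-tyH}-1)/\{\ell t\}$ on $W_{k+t}$ tends to the operator $-yH/(2\ell)$ on $W_k$. Since $[\ell]=0$ and $[-k]=-[k]$,
$$
\Phi_{t,y}(x)-\Phi_{t,0}(x)\ \longrightarrow\ -\frac y{2\ell}\sum_{0<k<\ell,\ k\text{ odd}}[k]\,\big(\tr_{W_k}(xH)-\tr_{W_{-k}}(xH)\big).
$$
The element $C$ acts by the same scalar on $W_k$, $W_{-k}$ and $V_{k-1}$. The weights of $W_{-k}$ are obtained from those of $W_k$ by subtracting $2\ell$ from each of the top $k$, which are the weights of $V_{k-1}$. This subtraction does not change the eigenvalue of $K$. Therefore
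$$
\tr_{W_k}(xH)-\tr_{W_{-k}}(xH)=2\ell\,\tr_{V_{k-1}}(x),
$$
and the limit above is $-y\,\theta(x)$.
\end{proof}

\subsection{The limit of the link invariant}
It remains to combine the three lemmas.

\begin{proof}[Proof of Proposition \ref{prop}]
After conjugating $\beta$, we may assume that its first strand lies on a component in $S$. Let $s\in\{0,1\}^m$ be the indicator vector of $S$, so that $y=As$. For $i\in S$ color $L_i$ by $W_{k_i+t}$, where $k_i\in I$. For $i\notin S$ color it by $V_{k_i-1}$, where $k_i$ is odd and $0<k_i<\ell$.

The joint eigenvalues of $(H_1,\dots,H_m)$ have the form $\nu+ts$ with $\nu\in(2\bbz)^m$, and
$$
Q(\nu+ts)=Q(\nu)+t\sum_{i=1}^m y_i(\nu_i+ts_i)-t^2Q(s).
$$
So (\ref{g}) and Lemma \ref{gauss} give
$$
\Gamma(\beta)=X_t\,\big(\zeta^{-ty_1H}\otimes\dots\otimes\zeta^{-ty_mH}\big),
$$
where
$$
X_t=\zeta^{t^2Q(s)}\,X\,g(\zeta^{-ts_1}K_1,\dots,\zeta^{-ts_m}K_m)\in U^{\otimes m}
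$$
does not depend on the $k_i$. By Lemma \ref{zero}, this operator has trace zero. Multiply its trace by $\prod_{i\in S}\big([k_i+t]/\{\ell t\}\big)\prod_{i\notin S}[k_i]$ and sum over all the $k_i$. The result is
\begin{equation}\label{last}
(\chi_{1,t}\otimes\dots\otimes\chi_{m,t})(X_t)=0,
\end{equation}
where $\chi_{i,t}=\Phi_{t,y_i}$ for $i\in S$, and
$$
\chi_{i,t}(x)=\sum_{0<k<\ell,\ k\text{ odd}}[k]\,\tr_{V_{k-1}}\big(x\,\zeta^{-ty_iH}\big)\qquad\text{for }i\notin S.
$$

As $t\to0$ we have $\chi_{i,t}(x)\to\chi_i(x)$ for every $x\in U$. This is Lemma \ref{lim} for $i\in S$, and it is clear for $i\notin S$. The element $X_t$ is a finite linear combination of fixed pure tensors with coefficients continuous in $t$, and $X_0$ projects to $\jz(\beta)$ by Lemma \ref{gauss}. Letting $t\to0$ in (\ref{last}), we obtain $\la L;\chi_1,\dots,\chi_m\ra=0$.
\end{proof}

\end{document}
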